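# When Hard-Core Bosons Show a Quantum Hall Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with a zero-range core in a magnetic field, allowing arbitrary nondecreasing Landau level energies $E_n$. The core costs energy if and only if $S=\sum 1/E_n$, summed over the levels of nonzero energy, is finite. In that case, if the lowest level is nondegenerate, the gap above the Laughlin states is of order $1/S$, uniformly in the particle number. It stays open from weak contact repulsion all the way to the hard core. If the lowest $K$ levels are degenerate, the energy per particle in the thermodynamic limit is nonzero precisely above the fillings $1/2,\,2/3,\,1,\,6/5,\dots$ proposed by Jain and Rao.

---

Anyons can be described as hard-core bosons carrying flux [1]. Smearing the flux leaves hard-core bosons in a uniform magnetic field, with no other interaction. A quantum Hall effect (QHE) in this system has to come from the kinetic energy, because the core forces particles into higher Landau levels (LLs).

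Jain and Rao [2] took up the objection that bosons with access to all LLs can avoid each other at no cost. They replied that the trial states behind this objection have a divergent energy per particle in the thermodynamic limit, and they proposed two adiabatic schemes. In the first, a contact repulsion $U$ is raised from small values to infinity. In the second, the lowest $K$ LLs are made degenerate, and the largest filling of zero energy is found by assuming a product of two fermion states. Both schemes were offered as plausibility arguments.

The projected Laughlin Hamiltonians are now known to be gapped, for fermions [3,4] and for bosons [5], and the fermionic gap has been transferred to deformed bands [6]. These theorems concern a single level. The reductions from all LLs to the lowest one in Ref. [7] hold at fixed particle number. For several degenerate LLs, exact zero modes have been studied in detail [8,9]. Those results do not say whether a denser state must pay an *extensive* energy. Density bounds for exact Laughlin zero modes were obtained in Ref. [10].

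We prove three results for the unprojected problem, which may have infinitely many LLs. The first says when the core is free. The second gives the gap at $\nu=1/2$ up to an absolute constant, for any amount of LL mixing. The third shows, for every $K$, that the filling of the second scheme is the exact thermodynamic threshold of zero energy. The main tool is an inequality between the kinetic energy and the projected contact amplitude, with a constant independent of the particle number $N$.

We begin with conventions. The magnetic length is one, and integrals use $dm=d^2x/2\pi$. A wave function is a polynomial in the $z_i,\bar z_i$ times $\exp(-\sum|z_i|^2/4)$. It lies in the lowest $K$ LLs when its degree in each $\bar z_i$ is less than $K$. The orbital $|n,k\rangle$ has LL index $n$, guiding-center index $k$, and angular momentum $k-n$. The level energies obey

$$0=E_0=\dots=E_{K-1}<E_K\le E_{K+1}\le\cdots ,\qquad E_K<\infty .$$

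The value $E_n=\infty$ is allowed and removes the level.

Let $\psi(x)$ be the Bose field and $\Pi$ the projector on the lowest $K$ LLs. Write $\phi=\Pi\psi$ and $\chi=\psi-\phi$. The Hamiltonian is

$$H=T+UV,\qquad T=\sum_iE_{n_i},\qquad V=\int dm\,\psi^{\dagger2}\psi^2,\qquad 0<U\le\infty . \tag{1}$$

The hard core is $U=\infty$. Then only wave functions that vanish at coincidence are admitted, and $H=T$. We write $V_K$ for $V$ with $\psi$ replaced by $\phi$. Thus $V_1$ is the sum of the pair projectors on relative angular momentum zero in the lowest LL. Define

$$S=\sum_{n\ge K}\frac1{E_n},\qquad g=\frac1{1/U+S}. \tag{2}$$

All energies are defined variationally. A uniform droplet at filling $\nu$ has angular momentum $L\simeq N^2/2\nu$. We therefore let $E(N,\nu)$ be the infimum of $\langle H\rangle$ over normalized symmetric states with $\langle L\rangle\le N^2/2\nu$. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

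We first ask whether the core costs anything at all. We claim that

$$S=\infty\quad\Longrightarrow\quad E(N,\nu)=0\ \text{ for all }N,\ \nu,\ U. \tag{3}$$

For $E_n=n$ this reflects the familiar fact that a point has zero capacity in two dimensions [11].

To prove it in general, put $\|\Psi\|_T^2=\|\Psi\|^2+\langle\Psi,T\Psi\rangle$. Let $\Psi$ be any wave function, not necessarily symmetric, with a polynomial of degree $d$. Fix a pair and set $t=|z_1-z_2|^2/4$. The Gaussian supplies the weight $e^{-t}dt$, in which the Laguerre polynomials $\mathcal L_k(t)$ are orthonormal. Also $\mathcal L_k(0)=1$. For a smooth bump $u\ge0$ supported in $(1,2)$ and large $\Lambda=8^j$, define

$$p_\Lambda=\sum_kc_k\mathcal L_k(t),\qquad c_k\propto u(k/\Lambda),\qquad \sum_kc_k=1 .$$

Multiplication by $t$ replaces $c_k$ by $k(c_k-c_{k-1})-(k+1)(c_{k+1}-c_k)$. Each such step gives another profile that is smooth on the scale $\Lambda$ and smaller by a factor of order $\Lambda$. Hence

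$$\|p_\Lambda\Psi\|^2\le C\int_0^\infty(1+t)^dp_\Lambda^2\,e^{-t}dt\le C/\Lambda ,$$

where $C$ may depend on $\Psi$.

The product of $\mathcal L_k(t)$ and the Gaussian has total LL index $\sum n_i=k$. A factor $z_i$ or $\bar z_i$ changes this index by at most one. For large $\Lambda$, the total index of $p_\Lambda\Psi$ therefore lies in $[\Lambda/2,3\Lambda]$. These intervals are disjoint and $T$ conserves the total index. The vectors $p_\Lambda\Psi$ are thus orthogonal in $\|\cdot\|_T$, with squared norms at most $CE_{3\Lambda}/\Lambda$.

Let $p$ be an average of finitely many $p_\Lambda$ with weights proportional to $\Lambda/E_{3\Lambda}$. Then

$$p(0)=1,\qquad \|p\Psi\|_T^2\le C\Big(\sum_\Lambda \Lambda/E_{3\Lambda}\Big)^{-1}.$$

Since the $E_n$ are nondecreasing, the sum diverges with $S$. So $(1-p)\Psi$ vanishes at $z_1=z_2$, has the same angular momentum as $\Psi$, and is as close to $\Psi$ as desired.

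Start from the pure Gaussian, for which $L=T=0$, and treat the pairs one after another. Zeros created earlier survive each step. Finally symmetrize, which does not increase the error. This proves Eq. (3).

From now on $S<\infty$. Let $\rho(x)=\sum_le^{-|x-x_l|}$ be a smoothed count of the particles near $x$, and define

$$\mathcal D=\int dm(x)\,\big\|(1+\rho(x))^{-1/2}\phi(x)^2\Psi\big\|^2 .$$

Here $\rho$ counts the $N-2$ particles that remain after the pair is removed. Our basic inequality is

$$\mathcal D\le C\big(\langle V\rangle+S\langle T\rangle\big)\le C\,\langle H\rangle/g , \tag{4}$$

with $C$ depending only on $K$. It plays the role of Dyson's lemma for the dilute gas [12], and is related in spirit to the bounds of Ref. [13] for functions vanishing on the diagonal. The weight $(1+\rho)^{-1}$ makes the constant independent of $N$. There is no additive error, so both sides vanish on zero modes.

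The proof starts from a standard dyadic estimate for one particle. Let $\sigma$ be a measure giving mass at most $e^{\sqrt2}$ to every unit square, and let $f$ lie in the levels $n<\Lambda$. Write $f=e^{-\hat n/\Lambda}h$, so that $\|h\|\le e\|f\|$. By Mehler's formula,

$$|e^{-s\hat n}(x,y)|=(1-e^{-s})^{-1}\exp\!\big[-\tfrac14|x-y|^2\coth(s/2)\big].$$

At $s=1/\Lambda$ this is at most $C\Lambda e^{-\Lambda|x-y|^2/2}$. The Schwarz inequality gives

$$|f(x)|^2\le C\Lambda\int dm(y)\,e^{-\Lambda|x-y|^2/2}|h(y)|^2,$$

and therefore $\int|f|^2d\sigma\le C\Lambda\|f\|^2$.

For general $f$, split $f_+=(1-\Pi)f$ into blocks $f_j$, $j\ge 0$, with $2^j-1\le n-K<2^{j+1}-1$. Monotonicity of the $E_n$ gives $\sum_j2^j/E_{K+2^j-1}\le2S$. The triangle and Schwarz inequalities then give

$$\int|f_+|^2d\sigma\le C\Big(\sum_j2^{j/2}\|f_j\|\Big)^2\le CS\langle f,Tf\rangle . \tag{5}$$

Now use the identity $\phi^2=\psi^2-\chi\psi-\phi\chi$. The first term contributes at most $C\langle V\rangle$ to $\mathcal D$. For the other two, fix the positions $Y=(y_1,\dots,y_{N-1})$ and put

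$$f(x)=\Psi(x,Y),\qquad \rho_Y(x)=\sum_le^{-|x-y_l|}.$$

By Bose symmetry, the weighted squared norm of the term $\chi\psi$ is

$$N\int dY\sum_l\frac{|f_+(y_l)|^2}{\rho_Y(y_l)} .$$

If a unit square contains $r$ of the points $y_l$, each of them has $\rho_Y(y_l)\ge re^{-\sqrt2}$. So Eq. (5) applies to $\sigma=\sum_l\delta_{y_l}/\rho_Y(y_l)$, and this term is at most $CS\langle T\rangle$.

In the term $\phi\chi$, use $|\Pi(x,y)|\le Ce^{-|x-y|}$ and the Schwarz inequality in $y$. Its weighted squared norm is then at most

$$CN\int dY\!\int dm(x)\,|f_+(x)|^2\sum_l\frac{e^{-|x-y_l|}}{1+\sum_{l'\ne l}e^{-|x-y_{l'}|}} .$$

Every denominator is at least $\rho_Y(x)$, so the sum is at most one. The result is bounded by $C\langle T\rangle/E_K\le CS\langle T\rangle$. This proves Eq. (4).

We turn to the first adiabatic scheme and take $K=1$. The zero modes are $\prod_{i<j}(z_i-z_j)^2$ times a symmetric analytic polynomial. The densest is the Laughlin state, at $L=N(N-1)$. Let $\Delta_N$ be the infimum of $\langle H\rangle$ over normalized states orthogonal to all zero modes. We claim that

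$$c\,g\ \le\ \inf_{N\ge2}\Delta_N\ \le\ 2g , \tag{6}$$

where $c>0$ is an absolute constant. In particular, the Laughlin state is separated by $cg$ from all other states with $L\le N(N-1)$.

We need one external result, and we use it only here. Seidel and Tang obtain, in every $N$-boson sector of the planar lowest LL,

$$V_1^2\ \ge\ \gamma V_1+\gamma'\int dm\,\phi^{\dagger2}V_1\phi^2,\qquad \gamma=\frac3{250},\quad\gamma'=\frac{369}{500}. \tag{7}$$

This is Eq. (29) of Ref. [5], evaluated on the amplitude left by removing a pair. Its derivation is in the public releases cited there.

Let $\Psi$ be normalized and orthogonal to the zero modes. Let $\Psi_0$ be its component with all particles in the lowest LL. Then

$$1-\|\Psi_0\|^2\le\langle T\rangle/E_1\le\langle H\rangle/g .$$

The vector $\Psi_0$ is orthogonal to $\ker V_1$, so we may set $\Xi=V_1^{-1}\Psi_0$. The Schwarz inequality gives

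$$\|\Psi_0\|^2=\int dm\,\langle\phi^2\Xi,\phi^2\Psi\rangle\le\mathcal D^{1/2}\Big[\int dm\,\langle\phi^2\Xi,(1+\rho)\phi^2\Xi\rangle\Big]^{1/2}. \tag{8}$$

In a lowest-LL state, $\rho(x)$ has the same expectation as $\int dm(y)\,e^{-|x-y|}n_y$. Here $n_y=\phi^\dagger(y)\phi(y)$ counts the bosons in one normalized coherent orbital. Two bosons in that orbital have relative angular momentum zero. Hence, as in Ref. [5],

$$n_y\le1+\tfrac12n_y(n_y-1)\le1+V_1 .$$

Since $\int dm\,e^{-|y|}=1$, we may replace $1+\rho$ in Eq. (8) by $2+V_1$. By Eq. (7), the bracket is then at most $(2/\gamma)\|V_1\Xi\|^2=(2/\gamma)\|\Psi_0\|^2$. Thus $\|\Psi_0\|^2\le2\mathcal D/\gamma$. Equation (4) now gives $1\le C\langle H\rangle/g$, which is the lower bound in Eq. (6).

For the upper bound take $N=2$ and the polynomial $1+\sum_{k\ge1}c_k\mathcal L_k(t)$. This state has $L=0$, so it is orthogonal to the zero modes. Its norm is at least one, and

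$$\langle\Psi,H\Psi\rangle\le\sum_k2E_kc_k^2+U\Big(1+\sum_kc_k\Big)^2 .$$

The infimum of the right side is $(1/U+S/2)^{-1}\le2g$. For $U=\infty$ the last term becomes the constraint $\sum c_k=-1$, with the same result. This completes the proof of Eq. (6).

The gap of the first scheme at $\nu=1/2$ therefore never closes. It crosses over from order $U$ to order $1/S$. For the physical spectrum $E_n=n$ cut off at $\Lambda$ levels, the hard-core gap is of order $\hbar\omega_c/\ln\Lambda$. Such a cutoff resolves distances of order $\Lambda^{-1/2}$, so $1/\ln\Lambda$ plays the part of the size parameter $\eta$ of Ref. [2].

We now consider the second scheme, with any $K$. Put

$$p=\lfloor K/2\rfloor+1,\qquad p'=\lceil K/2\rceil,\qquad \nu_K=\frac{pp'}{p+p'} .$$

This is $m/2$ for $K=2m-1$ and $m(m+1)/(2m+1)$ for $K=2m$. We claim that

$$\begin{aligned}E(N,\nu)&=0&&\text{for }\nu\le\nu_K,\\ E(N,\nu)&\ge c\,gN&&\text{for }\nu>\nu_K\text{ and }N\ge N_0.\end{aligned} \tag{9}$$

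The constants $c>0$ and $N_0$ depend only on $K$ and $\nu$. No form of the wave function is assumed.

The first line follows from the parton states [2,14]. Let $\Phi_p$ be the determinant of the monomials $\bar z^{\,a}z^{\,a+\lfloor j/p\rfloor}$, where $j=0,\dots,N-1$ and $a=j\bmod p$. Its angular momentum is at most $N^2/2p$. The product $\Phi_p\Phi_{p'}$ is symmetric and vanishes at coincidence. Its degree in each $\bar z_i$ is at most $p+p'-2=K-1$, and it has $L\le N^2/2\nu_K$.

For the second line we need an algebraic fact. A nonzero hard-core state of $r$ bosons in the lowest $K$ LLs, with definite angular momentum, has

$$L\ge L_r\equiv\frac{r^2}{2\nu_K}-Kr . \tag{10}$$

Bounds of this kind follow from root patterns [8] or from the leading-term results of Ref. [9], and we claim no novelty for it. Here is a short proof.

Expand the polynomial as $\sum_aF_a(z)\prod_i\bar z_i^{a_i}$. Among the nonzero $F_a$, choose one with the largest $\sum a_i^2$. The hard core says that, at $z_i=z_j$, the sum of the coefficients with fixed $a_i+a_j$ and fixed remaining exponents vanishes. Suppose $|a_i-a_j|\le1$. Apart from the interchange of $a_i$ and $a_j$, every other term in that sum has a larger $\sum a_i^2$ and is therefore zero. The interchanged term equals $F_a$ at $z_i=z_j$, by symmetry. So $F_a$ vanishes at $z_i=z_j$, and the zero is double if $a_i=a_j$. In other words, $F_a$ contains a Halperin factor [15].

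Let $r_b$ be the number of exponents equal to $b$, with $r_{-1}=r_K=0$. Then

$$\deg F_a\ge\sum_b\big[r_b(r_b-1)+r_br_{b+1}\big]=\frac12\sum_{b=0}^K(r_{b-1}+r_b)^2-r .$$

The $p$ brackets $r_{b-1}+r_b$ with even $b$ add up to $r$, and so do the $p'$ brackets with odd $b$. Hence $\deg F_a\ge r^2/2\nu_K-r$. Since $L=\deg F_a-\sum a_i$, Eq. (10) follows.

Next we turn Eq. (10) into a local operator inequality. It extends the dominance property of zero modes [8,16] to arbitrary states. Fix an integer $M\ge1$ and define

$$Q=\sum_{n<K}\sum_{k<M}(M-k)N_{n,k},\qquad q=\tfrac12\nu_K(M+K)^2 ,$$

where $N_{n,k}$ is an orbital occupation. Note that $q\ge rM-L_r$ for every $r$. Choose $r_0$ with $L_{r_0}>r_0M$.

Let $Z_r$ count the sets of $r$ particles that lie in the lowest $K$ LLs and have total angular momentum less than $L_r$. One has $Z_1=0$. For $r\le r_0$ these sets involve only finitely many orbitals, and their pairs have angular momentum at most some $J$. Let $W$ be the part of $V_K$ carried by pairs with angular momentum at most $J$. It is a finite sum

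$$W=\sum_sB_s^\dagger B_s,\qquad B_s=\int dm(y)\,\overline{\zeta_s(y)}\,\phi(y)^2 ,$$

where each $\zeta_s$ is a polynomial times a Gaussian.

Choose $M'\ge M$ so that all orbitals occurring in $W$ and in these $Z_r$ have $k\le M'$. Let $P$ project on the orbitals with $n<K$ and $k\le M'$, and let $N_P$ count the particles in them. Both $W$ and $Z_r$ commute with $N_P$.

The $r$-boson states in the lowest $K$ LLs with $L<L_r$ form a finite-dimensional space, which $V_K$ preserves. By Eq. (10), $V_K$ is strictly positive on it. The projector on this space is therefore at most $C\sum_{i<j}W_{ij}\prod_{l\ne i,j}P_l$. Summing over all sets of $r$ particles gives

$$Z_r\le C\,WN_P^{\,r-2},\qquad 2\le r\le r_0. \tag{11}$$

The operators $Q$, $N_P$ and $Z_r$ are diagonal in the occupations. Fix $\delta>0$ and consider a configuration with both $Q>q$ and $Q>\delta N_P$. Let $N_Q$ be the number of particles contributing to $Q$, and put $r=\min(N_Q,r_0)$.

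If $N_Q\le r_0$, these particles have total angular momentum at most $rM-Q<L_r$. If $N_Q>r_0$, any $r_0$ of them have total angular momentum less than $r_0M<L_{r_0}$. In either case $Z_r\ge\binom{N_Q}{r}$. Moreover $\delta N_P<Q\le MN_Q\le MN_P$, so

$$Z_r\ge c\,(1+N_P)^r\ge c\,Q\,(1+N_P)^{r-1}.$$

Every other configuration has $Q\le q+\delta N_P$. Combining the two cases with Eq. (11) gives

$$Q\le q+\delta N_P+C\,\frac{W}{1+N_P}. \tag{12}$$

Here and below, $C$ may depend on $K$, $M$ and $\delta$. A magnetic translation gives the same inequality about any center $x$, which we indicate by a subscript.

The last term is controlled by the energy:

$$\int dm(x)\Big\langle\frac{W_x}{1+N_{P,x}}\Big\rangle\le C\sqrt{N\mathcal D}. \tag{13}$$

To see this, write $W/(1+N_P)=\sum_sA_s^\dagger B_s$ with $A_s=B_s(1+N_P)^{-1}$. Each $A_s$ is bounded, acts only on the orbitals in $P$, and lowers $N_P$ by two. Use $|\zeta_s(y)|\le Ce^{-2|y|}$ and $\rho(y)\le e^{|x-y|}\rho(x)$. Then

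$$\begin{aligned}|\langle A_{s,x}\Psi,B_{s,x}\Psi\rangle|\le{}&C\,\big\|(1+\rho(x))^{1/2}A_{s,x}\Psi\big\|\\&\times\int dm(y)\,e^{-|x-y|}\big\|(1+\rho(y))^{-1/2}\phi(y)^2\Psi\big\| .\end{aligned}$$

The $L^2$ norm in $x$ of the last integral is at most $\mathcal D^{1/2}$.

For the first factor, let $w=e^{-|x-\cdot|}\le1$ and $\bar w=(1-P_x)w(1-P_x)$. As one-body operators, $w\le2P_x+2\bar w$ and $\bar w\le2w+2P_x$. The second quantization of $\bar w$ commutes with $A_{s,x}$. It follows that

$$A_{s,x}^\dagger(1+\rho(x))A_{s,x}\le C\big(N_{P,x}+\rho(x)\big).$$

The integral of the right side over $x$ is at most $CN$. The Schwarz inequality now yields Eq. (13).

It remains to sum Eq. (12) over the droplet. Displaced orbitals satisfy

$$\int dm(x)\,|n,k\rangle_x\langle n,k|=\Pi_n,\qquad \int dm(x)\,\frac{|x|^2}2\,|n,k\rangle_x\langle n,k|=\Pi_n(\hat k+k+1),$$

where $\Pi_n$ projects on level $n$. Let $N_K$ be the number of particles in the lowest $K$ LLs, and $G$ the sum of their indices $k$. Put $\kappa=M(M+1)/2$.

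Multiply Eq. (12) by $(\lambda-|x|^2/2)_+$ and integrate. On the left, dropping the positive-part restriction only lowers the result, because $Q_x\ge0$. Using Eq. (13) on the right, we obtain

$$\kappa\big[(\lambda-M)\langle N_K\rangle-\langle G\rangle\big]\le\tfrac12q\lambda^2+\lambda\delta(M'+1)N+C\lambda\sqrt{N\mathcal D}. \tag{14}$$

Set $\epsilon=\langle H\rangle/(gN)$. By Eq. (4), $\mathcal D\le C\epsilon N$. Monotonicity gives $n-K+1\le SE_n$ for $n\ge K$, so

$$N-\langle N_K\rangle\le\epsilon N,\qquad \langle L\rangle\ge\langle G\rangle-(K-1+\epsilon)N .$$

Put $\nu'=q/\kappa$ and choose $\lambda=N/\nu'$. Equation (14) becomes

$$\frac{\langle L\rangle}{N^2}\ge\frac1{2\nu'}-\frac{\delta(M'+1)}{q}-C\Big(\sqrt\epsilon+\epsilon+\frac1N\Big). \tag{15}$$

As $M\to\infty$, $\nu'\to\nu_K$. Given $\nu>\nu_K$, first choose $M$ so that $\nu'<\nu$. Then choose $\delta$ so that the first two terms together exceed $1/2\nu$. For large $N$, the condition $\langle L\rangle\le N^2/2\nu$ now forces $\epsilon\ge c>0$. This proves Eq. (9).

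Some claims of Ref. [2] remain open. For $K\ge2$, Eq. (9) locates the point where the energy per particle ceases to vanish, but it does not give a spectral gap. For no $K$ does it give linear growth in $\nu-\nu_K$. We have not continued the states with $K\ge2$ to nondegenerate levels, nor treated the fillings $n/(n+1)$ with $n\ge2$ in the first scheme. Cores of nonzero radius are also outside our model.

In conclusion, whether a zero-range core produces a QHE is decided by the sum $S$, and not by the thermodynamic limit. If $S$ diverges, the core is free at every filling and every particle number. If $S$ converges, the Laughlin state for $K=1$ is protected by a gap of order $(1/U+S)^{-1}$. With $K$ degenerate levels, compression beyond $\nu_K$ costs an extensive energy, including at the non-Abelian fillings $1,\,6/5,\,3/2,\dots$

---

[1] F. Wilczek, Phys. Rev. Lett. **49**, 957 (1982).

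[2] J. K. Jain and S. Rao, arXiv:cond-mat/9504068.

[3] OpenAI, *A Fock-space inequality and the Laughlin spectral gap* (2026), github.com/openai/math.

[4] M. G. Scheer and E. Khalaf, arXiv:2610.18854; Q. Gao, arXiv:2610.12700.

[5] A. Seidel and X. Tang, arXiv:2612.41373, Sec. I, Eqs. (23), (24), (27) and (29).

[6] Y. Liu and Z. Zhu, arXiv:2611.17871.

[7] M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009); R. Seiringer and J. Yngvason, arXiv:2001.07144.

[8] L. Chen, S. Bandyopadhyay and A. Seidel, arXiv:1702.00706; S. Bandyopadhyay *et al.*, arXiv:1803.00975; M. Tanhayi Ahari, S. Bandyopadhyay, Z. Nussinov, A. Seidel and G. Ortiz, arXiv:2204.09684.

[9] I. Cavey, arXiv:2203.02843.

[10] E. H. Lieb, N. Rougerie and J. Yngvason, arXiv:1609.03818.

[11] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[12] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

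[13] S. Larson, D. Lundholm and P. T. Nam, Ann. Henri Lebesgue **4**, 251 (2021).

[14] J. K. Jain, Phys. Rev. B **40**, 8079 (1989).

[15] B. I. Halperin, Helv. Phys. Acta **56**, 75 (1983).

[16] B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. **100**, 246802 (2008).
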